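\documentclass[reqno]{amsart}

\usepackage{a4,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\title{Relative Growth in Hyperbolic Groups via Renewal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cantrell and Sharp on the relative growth of normal subgroups of hyperbolic groups with free abelian quotient. The count is reduced to a renewal problem with independent steps. One pigeonhole argument shows that the steps are both centred and non-degenerate.
\end{abstract}

\maketitle

\section{Introduction and Results}

Fix a non-elementary hyperbolic group $G$ and a finite symmetric set $S$ of generators. Let $W_n$ and $B_n$ be the sphere and the closed ball of radius $n$ about the identity in the word metric. Coornaert \cite{coor} showed that, for suitable $\lambda>1$ and $C_1,C_2>0$,
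\begin{equation}\label{growth}
C_1\lambda^n\le \#W_n\le \#B_n\le C_2\lambda^n \qquad (n\ge 0).
\end{equation}
The \emph{relative growth} of a subgroup $N$ is the sequence $\#(W_n\cap N)$. Gou\"ezel, Math\'eus and Maucourant \cite{gmm} proved that it is $o(\lambda^n)$ whenever $N$ has infinite index.

Much more is known for the kernel of a surjection onto $\Z^\nu$. Asymptotics were found by Pollicott and Sharp \cite{ps1996} for commutator subgroups of surface groups, and by Sharp \cite{sharp} for certain convex cocompact groups with geometric generators. Cantrell and Sharp then settled the general case, and the purpose of this note is to give a simpler proof of their result. As usual, $a_n\sim b_n$ means that $a_n/b_n\to1$, and $a_n=O(b_n)$ means that $a_n/b_n$ is bounded.

\begin{theorem}[Cantrell and Sharp \cite{cs}]\label{thm}
Let $G$ and $S$ be as above, and suppose that $N\triangleleft G$ satisfies $G/N\cong\Z^\nu$, where $\nu\ge1$. Then
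\[
\#(W_n\cap N)=O\left(\frac{\lambda^n}{n^{\nu/2}}\right),
\]
and there are an integer $D\ge1$ and a constant $C>0$ for which
\[
\#(W_{Dn}\cap N)\sim\frac{C\lambda^{Dn}}{(Dn)^{\nu/2}}\qquad\text{as } n\to\infty.
\]
\end{theorem}

Two consequences are drawn in \cite{cs}. The upper bound persists when $G/N$ merely surjects onto $\Z^\nu$, and for $N$ as in the theorem the series $\sum_n\#(W_n\cap N)z^n$ is not rational.

Like the proof in \cite{cs}, ours codes $G$ by paths in a finite graph and uses Fourier inversion. There are three things to establish on each component of the graph that has maximal growth.

\smallskip\noindent
(i) The quotient map $G\to\Z^\nu$ has mean zero. In \cite{cs} this comes from the limit laws of \cite{stats}.

\smallskip\noindent
(ii) Its distribution is non-degenerate. In \cite{cs} this comes from the theorem of \cite{gmm} quoted above, together with results of Liv\v sic and of Marcus and Tuncel.

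\smallskip\noindent
(iii) A local limit theorem holds, with a positive constant. In \cite{cs} this comes from Wielandt's theorem, perturbation theory for twisted transition matrices and the orbit counting results of \cite{ps1994}.

\smallskip
We use none of these inputs. Instead we cut paths at their visits to a single vertex. The pieces are independent, so (iii) reduces to following one zero of a scalar function (Proposition \ref{renewal}). Both (i) and (ii) follow in a few lines from the fact that every element of $G$ is a loop at that vertex, up to bounded factors on either side. We prove this fact by the pigeonhole principle (Lemma \ref{thick}). Apart from basic analysis and the definition of hyperbolicity, we rely only on (\ref{growth}), the existence of the coding and the Perron--Frobenius theorem.

\begin{remark}
Several ingredients have appeared before. Gekhtman, Taylor and Tiozzo \cite{gtt} use random walks on first return loops to prove central limit theorems, and they call the conclusion of Lemma \ref{thick} \emph{thickness}. That conclusion is known for hyperbolic groups, where it is usually deduced from the growth tightness estimates of Arzhantseva and Lysenok \cite{al}; see \cite{gmm,gtt}. Our direct proof shares with such estimates the idea of inserting a fixed element into many words. Lemma \ref{disjoint} and its proof are due to Calegari and Fujiwara \cite{cf}. Proposition \ref{renewal} is a form of the classical multidimensional renewal theorem \cite{doney,ns,stam}, proved by the standard residue method. What we contribute is the short route through these statements, all of which are proved below.
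\end{remark}

\section{Preliminaries}

Write $|g|$ for word length and $d(x,y)=|x^{-1}y|$. We use hyperbolicity in the form of Gromov's four point condition \cite{gh}, with one of the points at the identity: there is an integer $\delta\ge0$ such that, for all $x,x',w\in G$,
\begin{equation}\label{four}
d(x,x')+|w|\le\max\{|x|+d(x',w),\ |x'|+d(x,w)\}+\delta.
\end{equation}

\begin{lemma}\label{geom}
Let $w\in G$.
\begin{enumerate}
\item Two paths of the same length $\ell$ from the identity to $w$ in the Cayley graph are within $\ell-|w|+\delta$ of each other at each time $0,1,\ldots,\ell$.
\item For integers $n,r\ge0$, at most $C_2\lambda^{n-r+\delta}$ elements $y\in W_n$ satisfy $|wy|\le|w|+n-2r$. The same holds with $yw$ in place of $wy$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $x,x'$ be the two positions at a given time. Both terms of the maximum in (\ref{four}) are then at most $\ell$.

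For (2), we may suppose that such a $y$ exists, so that $r\le\min\{|w|,n\}$ by the triangle inequality. Fix $x'$ with $|x'|=|w|-r$ and $d(x',w)=r$. For $x=wy$, both terms of the maximum are at most $|w|+n-r$. Thus $wy$ lies within $n-r+\delta$ of $x'$, and (\ref{growth}) gives the bound. The statement for $yw$ follows by taking inverses.
\end{proof}

Next we recall the coding, which goes back to Cannon \cite{can}. If $\gamma$ is a path in a directed graph whose edges are labelled by $S$, we write $l(\gamma)$ for its length and call the ordered product $\overline\gamma\in G$ of its edge labels the \emph{label} of $\gamma$. Paths of length zero are allowed.

\begin{proposition}[\cite{gh}, Chapitre 9, Th\'eor\`eme 13]\label{coding}
There is a finite directed graph, with edges labelled by $S$ and a distinguished vertex $\ast$, such that $\gamma\mapsto\overline\gamma$ is a bijection from the paths starting at $\ast$ to $G$, and $|\overline\gamma|=l(\gamma)$ for all these paths.
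\end{proposition}

Discard the vertices that cannot be reached from $\ast$, and let $V$ be the set of those that remain. Every path is now a final segment of a path from $\ast$. Hence $|\overline\gamma|=l(\gamma)$ for every path, and distinct paths with the same initial vertex have distinct labels. In particular, the number of paths of length $n$ lies between $\#W_n$ and $\#V\cdot\#W_n$, so the transition matrix has spectral radius $\lambda$.

The spectral radius of a graph is the largest of the spectral radii of its strongly connected components. Call a component \emph{maximal} if its spectral radius is $\lambda$, and choose one vertex from each maximal component. Denote these vertices by $v_1,\ldots,v_m$, where $m\ge1$. Call a path \emph{free} if none of its interior vertices is among $v_1,\ldots,v_m$.

We need two parts of the Perron--Frobenius theorem \cite[Chapter XIII]{gant}. Let $A$ be an irreducible non-negative matrix with spectral radius $\lambda$ and period $q$, and let $v$ be an index. Then $\lambda^{-qn}A^{qn}(v,v)$ has a positive limit, and deleting the row and column of $v$ strictly lowers the spectral radius. Applied to the maximal components, these facts give an integer $p\ge1$ and constants $c>0$ and $0<\theta<1$ with the following properties.
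\begin{enumerate}
\item[(P1)] If $n\ge0$ is a multiple of $p$, there are at least $c\lambda^n$ loops of length $n$ at each $v_j$. In particular, $\#W_n\ge c\lambda^n$.
\item[(P2)] There are $O((\theta\lambda)^n)$ free paths of length $n$.
\end{enumerate}

\begin{lemma}[\cite{cf}, Lemma 4.10]\label{disjoint}
No path visits two of the vertices $v_1,\ldots,v_m$.
\end{lemma}

\begin{proof}
Suppose that $\eta$ runs from $v_j$ to $v_{j'}$, with $j\ne j'$. Consider the paths $\gamma\eta\gamma'$, where $\gamma,\gamma'$ are loops at $v_j,v_{j'}$ whose lengths are multiples of $p$ with sum $kp$. These paths are distinct, since the time of leaving the component of $v_j$ determines $l(\gamma)$. By (P1), $\#W_{kp+l(\eta)}\ge(k+1)c^2\lambda^{kp}$, which contradicts (\ref{growth}) for large $k$.
\end{proof}

The last preliminary concerns sums of independent random vectors.

\begin{proposition}\label{renewal}
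Let $(T,X)$ be a random vector in $\Z_{\ge1}\times\Z^\nu$ such that $\|X\|/T$ is bounded and $\E[\rho_0^T]<\infty$ for some $\rho_0>1$. Suppose that $\E X=0$ and that the support of $(T,X)$ generates a subgroup $\Lambda$ of finite index in $\Z^{1+\nu}$. Let $Z_k$ be the sum of $k$ independent copies of $(T,X)$, and put
\[
u(n,x)=\sum_{k\ge0}\mathbb P\big(Z_k=(n,x)\big).
\]
Then $u$ vanishes outside $\Lambda$, and $u(n,x)=O((1+n)^{-\nu/2})$ uniformly in $n\ge0$ and $x$. Moreover, there is $\kappa>0$ such that, for each fixed $x$, we have $n^{\nu/2}u(n,x)\to\kappa$ as $n\to\infty$ subject to $(n,x)\in\Lambda$.
\end{proposition}

\begin{proof}
It is clear that $0\le u\le1$ and that $u$ vanishes outside $\Lambda$. After dividing $T$ by the greatest common divisor of its values, we may assume that this divisor is $1$. The group $\Delta=\{x:(0,x)\in\Lambda\}$ has rank $\nu$. Let $\Omega$ be a closed fundamental parallelepiped, centred at $0$, for the dual lattice $\Delta^*=\{t\in\R^\nu:\langle t,\Delta\rangle\subset2\pi\Z\}$. If $(n,x)\in\Lambda$, then $u(n,\cdot)$ is supported on a finite subset of $x+\Delta$, and so
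\begin{equation}\label{fourier}
u(n,x)=\frac1{\operatorname{vol}\Omega}\int_\Omega\widehat u_n(t)e^{-i\langle t,x\rangle}\,dt,
\qquad\text{where }\ \widehat u_n(t)=\sum_yu(n,y)e^{i\langle t,y\rangle}.
\end{equation}
The function $f(z,t)=\E[z^Te^{i\langle t,X\rangle}]$ is smooth on $\{|z|<\rho_0\}\times\R^\nu$ and holomorphic in $z$. By independence,
\[
\sum_{n\ge0}\widehat u_n(t)z^n=\frac1{1-f(z,t)}\qquad(|z|<1).
\]

Suppose that $f(z,t)=1$, with $|z|\le1$ and $t\in\Omega$. Then $z^Te^{i\langle t,X\rangle}=1$ almost surely, so $z^ne^{i\langle t,x\rangle}=1$ for all $(n,x)\in\Lambda$. Taking $n=0$ gives $t\in\Delta^*\cap\Omega=\{0\}$, and then $z=1$. Also $\partial_zf(1,0)=\E T>0$.

By Rouch\'e's theorem and the implicit function theorem, there are therefore $\rho\in(1,\rho_0)$ and a small open ball $U\subset\Omega$ about $0$ with the following property. For $t\in U$, the function $1-f(\cdot,t)$ is uniformly bounded away from $0$ on $|z|=\rho$ and has just one zero inside this circle. This zero is simple and equals $e^{s(t)}$, where $s$ is smooth and $s(0)=0$. The residue theorem gives, uniformly on $U$,
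\[
\widehat u_n(t)=a(t)e^{-ns(t)}+O(\rho^{-n}),
\qquad\text{where }\ a(t)=\frac1{e^{s(t)}\,\partial_zf(e^{s(t)},t)}.
\]
For $t$ in the compact set $\Omega\setminus U$, the function $1-f(\cdot,t)$ is uniformly bounded away from $0$ on a fixed disc of radius greater than $1$. So $\widehat u_n$ is uniformly exponentially small on $\Omega\setminus U$.

Differentiating $\E[e^{s(t)T+i\langle t,X\rangle}]=1$ twice at $t=0$, and using $\E X=0$, we find that
\[
s(t)=Q(t)+O(\|t\|^3),\qquad\text{where }\ Q(t)=\frac{\E[\langle t,X\rangle^2]}{2\,\E T}.
\]
The form $Q$ is positive definite because $\Lambda$ lies in no hyperplane. We may thus take $U$ so small that $a$ is bounded and $\operatorname{Re}s\ge Q/2$ on $U$. Substituting $t=\tau/\sqrt n$ in (\ref{fourier}) gives, uniformly over $x$ with $(n,x)\in\Lambda$,
\[
n^{\nu/2}u(n,x)=\frac1{\operatorname{vol}\Omega}\int_{\sqrt n\,U}a(\tau/\sqrt n)\,e^{-ns(\tau/\sqrt n)}\,e^{-i\langle\tau,x\rangle/\sqrt n}\,d\tau+o(1).
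\]
The integrand is $O(e^{-Q(\tau)/2})$, which proves the upper bound. For fixed $x$ it converges pointwise to $e^{-Q(\tau)}/\E T$, and dominated convergence completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm}}

Let $\varphi:G\to\Z^\nu$ be a surjective homomorphism with kernel $N$. For the moment, fix $v\in\{v_1,\ldots,v_m\}$ and let $L\subset G$ be the set of labels of loops at $v$. Each $g\in L$ is the label of exactly one such loop, whose length is $|g|$. The following lemma is the geometric core of the proof.

\begin{lemma}\label{thick}
There is $R\ge0$ such that $G=B_R\,L\,B_R$.
\end{lemma}

\begin{proof}
Fix an integer $r\ge0$ with $C_2\lambda^{\delta-r}\le c/2$, and put $K=4r+\delta$. Let $h\in G$. Choose a multiple $q>|h|$ of $p$, and put $M=kq$ for a large integer $k$.

For $n\in\{q,2q,\ldots,kq\}$, call a pair $(g,y)\in(L\cap W_n)\times W_{M-n}$ \emph{good} if
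\[
|ghy|\ge M+|h|-4r.
\]
By (P1) and Lemma \ref{geom}(2), at least $c\lambda^n/2$ elements $g\in L\cap W_n$ satisfy $|gh|>n+|h|-2r$. For each of them, at least $c\lambda^{M-n}/2$ elements $y\in W_{M-n}$ satisfy $|ghy|>|gh|+M-n-2r$. So there are at least $c^2\lambda^M/4$ good pairs for each $n$. Let $E_n$ be the set of their products $ghy$.

To a good pair we attach the path in the Cayley graph spelled by the loop of $g$, followed by geodesic words for $h$ and $y$. It has length $M+|h|$, and it is at $g$ at time $n$ and at $gh$ at time $n+|h|$. By Lemma \ref{geom}(1), the paths of two good pairs with the same product are within $K$ of each other at all times. In particular, $n$ and the product determine $g$ up to $\#B_K$ choices, and $g$ then determines $y$. Hence
\[
\#E_n\ge\frac{c^2}{4\,\#B_K}\,\lambda^M.
\]
The $k$ sets $E_n$ all lie in $B_{M+|h|}$, which has at most $C_2\lambda^{|h|}\lambda^M$ elements. If $k$ is large enough, two of them must meet.

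We thus have good pairs with $ghy=g'hy'$ and $|g'|>|g|+|h|$. Between the times $|g|$ and $|g|+|h|$, the first path travels from $g$ to $gh$, while the second spells a segment $\eta$ of the loop of $g'$. The paths are within $K$ at both times, so $h\in B_K\,\overline\eta\,B_K$. Since $\eta$ lies in the component of $v$, it can be completed to a loop at $v$ by adding fewer than $\#V$ edges at each end. The lemma follows with $R=K+\#V$, which does not depend on $h$.
\end{proof}

Call a loop at $v$ \emph{prime} if it has positive length and visits $v$ only at its ends. Every loop at $v$ is a concatenation of prime loops in exactly one way. Prime loops are free, so by (P2) the series
\[
F(z)=\sum_{\gamma\text{ prime}}(z/\lambda)^{l(\gamma)}
\]
converges for $0\le z<1/\theta$. The sum $\sum_{k\ge0}F(z)^k=\sum_{g\in L}(z/\lambda)^{|g|}$ is finite for $z<1$, by (\ref{growth}), and infinite for $z=1$, by (P1). By continuity, $F(1)=1$.

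We may therefore choose a prime loop $\gamma$ at random, with probability $\lambda^{-l(\gamma)}$, and set
\[
(T,X)=\big(l(\gamma),\varphi(\overline\gamma)\big).
\]
For this random vector, the function $u$ of Proposition \ref{renewal} is
\begin{equation}\label{loops}
u(n,x)=\lambda^{-n}\,\#\{g\in L\cap W_n:\varphi(g)=x\}.
\end{equation}

\begin{lemma}\label{hyp}
The vector $(T,X)$ satisfies the hypotheses of Proposition \ref{renewal}.
\end{lemma}

\begin{proof}
We have $\|X\|\le T\max_{s\in S}\|\varphi(s)\|$, and $\E[\rho_0^T]=F(\rho_0)<\infty$ for $1<\rho_0<1/\theta$.

To find the mean, let $t\in\R^\nu$. Since $|g^{-1}|=|g|$ and $\varphi(g^{-1})=-\varphi(g)$,
\[
\sum_{g\in G}\lambda^{-|g|}e^{\langle t,\varphi(g)\rangle}
=\sum_{g\in G}\lambda^{-|g|}\cosh\langle t,\varphi(g)\rangle
\ge\sum_{n\ge0}\lambda^{-n}\,\#W_n=\infty.
\]
Multiplying $g$ on each side by elements of $B_R$ changes $\lambda^{-|g|}e^{\langle t,\varphi(g)\rangle}$ by a bounded factor. By Lemma \ref{thick}, the sum therefore still diverges when restricted to $L$. That is,
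\[
\sum_{k\ge0}\big(\E[e^{\langle t,X\rangle}]\big)^k=\sum_{g\in L}\lambda^{-|g|}e^{\langle t,\varphi(g)\rangle}=\infty.
\]
So $\E[e^{\langle t,X\rangle}]\ge1$ for every $t$, with equality at $t=0$. This function is smooth near $0$, and its gradient at $0$ is $\E X$. Hence $\E X=0$.

Finally, if $\Lambda$ had infinite index, there would be a non-zero $(b,t)\in\R\times\R^\nu$ with $bT+\langle t,X\rangle=0$ almost surely. Taking expectations gives $b=0$. Then the homomorphism $\langle t,\varphi\rangle:G\to\R$ vanishes on $L$. By Lemma \ref{thick} it is bounded on $G$, and so it is zero. As $\varphi$ is surjective, $t=0$, which is a contradiction.
\end{proof}

It remains to add up the contributions of the maximal components. We write $u_j$, $\Lambda_j$ and $\kappa_j$ for the objects given by Proposition \ref{renewal} when $v=v_j$. Note that $u_j(n,x)=0$ for $n<0$.

\begin{proof}[Proof of Theorem \ref{thm}]
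A path from $\ast$ that avoids $v_1,\ldots,v_m$ is free. By Lemma \ref{disjoint}, any other path from $\ast$ visits exactly one $v_j$. Cutting at the first and last visits writes it uniquely as $\alpha\gamma\beta$. Here $\alpha$ runs from $\ast$ to $v_j$ and visits $v_j$ only at its end, $\gamma$ is an arbitrary loop at $v_j$, and $\beta$ starts at $v_j$ and never returns.

Let $\mathcal P_j$ be the set of all such pairs $\omega=(\alpha,\beta)$, and put $k_\omega=l(\alpha)+l(\beta)$ and $y_\omega=\varphi(\overline\alpha)+\varphi(\overline\beta)$. Proposition \ref{coding}, (\ref{loops}) and (P2) give
\begin{equation}\label{sum}
\frac{n^{\nu/2}}{\lambda^n}\,\#(W_n\cap N)
=\sum_{j=1}^m\sum_{\omega\in\mathcal P_j}\lambda^{-k_\omega}\,n^{\nu/2}\,u_j(n-k_\omega,-y_\omega)+O(n^{\nu/2}\theta^n).
\end{equation}
Since $n\le(1+k)(1+n-k)$ for $0\le k\le n$, Proposition \ref{renewal} bounds the term indexed by $\omega$ by a constant times $\lambda^{-k_\omega}(1+k_\omega)^{\nu/2}$, uniformly in $n$. These bounds are summable: $\alpha$ and $\beta$ are free by Lemma \ref{disjoint}, so only $O((k+1)(\theta\lambda)^k)$ pairs have $k_\omega=k$. Thus (\ref{sum}) is bounded, which is the first assertion of the theorem.

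Let $D$ be the product of the indices of the $\Lambda_j$ in $\Z^{1+\nu}$, so that $(D,0)\in\Lambda_j$ for every $j$. Then $(Dn-k_\omega,-y_\omega)\in\Lambda_j$ if and only if $(k_\omega,y_\omega)\in\Lambda_j$, whatever the value of $n$. Applying Proposition \ref{renewal} and dominated convergence to (\ref{sum}), we obtain
\[
\lim_{n\to\infty}\frac{(Dn)^{\nu/2}}{\lambda^{Dn}}\,\#(W_{Dn}\cap N)
=\sum_{j=1}^m\kappa_j\sum_{\substack{\omega\in\mathcal P_j\\(k_\omega,y_\omega)\in\Lambda_j}}\lambda^{-k_\omega}=:C<\infty.
\]
By (\ref{loops}), $\#(W_{Dn}\cap N)\ge\lambda^{Dn}u_1(Dn,0)$, and hence $C\ge\kappa_1>0$.
\end{proof}

\begin{remark}
Replacing $-y_\omega$ by $x-y_\omega$ in (\ref{sum}) counts the coset $\varphi^{-1}(x)$. The same argument then shows that $n^{\nu/2}\lambda^{-n}\,\#(W_n\cap\varphi^{-1}(x))$ is bounded uniformly in $n$ and $x$. For fixed $x$, it converges along every residue class modulo $D$, possibly to zero.
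\end{remark}

\end{document}
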